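\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.2in]{geometry}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\inv}{inv}
\DeclareMathOperator{\des}{des}
\DeclareMathOperator{\Rel}{Rel}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\II}{\mathcal{I}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\UU}{\mathcal{U}}
\newcommand{\BB}{\mathbb{B}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\Sym}{\mathfrak{S}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{example}[thm]{Example}

\title{$g$-vector and Flag Inequalities under Weak Maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

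\begin{document}

\begin{abstract}
Liu and Mason showed that the $h$-vector and flag $h$-vector of the lattice of flats of a matroid cannot increase under a weak map. We show that the loss in the $h$-vector is top-heavy, in an optimal range of indices. In particular, the $g$-vector cannot increase. For the flag $h$-vector we bound the loss from both sides and determine when it vanishes. Our main tool also characterizes dominance of descent sets in the weak order, which proves a conjecture of Nyman and Swartz.
\end{abstract}

\maketitle

\section{Introduction}

Inequalities for matroid invariants come in two kinds. Some compare different invariants of one matroid. For example, let $\Delta(M)$ be the order complex of the proper part of the lattice of flats of a matroid $M$ of rank $r+1$. Nyman and Swartz \cite{NS} proved that its $h$-vector satisfies $h_i(M)\le h_j(M)$ for $i\le j\le r-i$.

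Others compare one invariant across different matroids. There is a \emph{weak map} $A\to B$ if every independent set of $B$ is independent in $A$. Following work of Lucas \cite{L}, Liu and Mason \cite{LM} proved that a weak map gives $h_i(A)\ge h_i(B)$, and that the same holds for the flag $h$-numbers $h_S$ when the ranks agree.

In this paper we combine the two kinds by comparing the losses
\[
\delta_i=h_i(A)-h_i(B),\qquad \delta_S=h_S(A)-h_S(B)
\]
with each other. The main result is as follows.

\begin{thm}\label{thm:g}
Let $A\to B$ be a weak map with $\rk B=r+1$. Then
\[
\delta_i\le\delta_j\qquad\text{whenever } 0\le i\le j\le r-i.
\]
For every other pair of distinct $i,j\in\{0,\dots,r\}$, some weak map of matroids of rank $r+1$ has $\delta_i>\delta_j$.
\end{thm}

Since $\delta_0=0$, the case $i=0$ is the theorem of Liu and Mason. The remaining cases show that the $g$-numbers $h_i-h_{i-1}$ for $i\le (r+1)/2$, and the complementary numbers $h_{r-i}-h_i$ for $i\le r/2$, cannot increase under a weak map.

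There is also a quantitative result for flag $h$-vectors. Let $D(S)$ be the set of permutations in $\Sym_{r+1}$ with descent set $S$, and let $\beta(S)=|D(S)|$. Write $W_i(M)$ for the number of flats of rank $i$.

\begin{thm}\label{thm:flag}
Let $A\to B$ be a weak map with $\rk B=r+1$, and let $S\subseteq[r]$.
\begin{enumerate}
\item If $T=S\cap[k]$ for some $k\ge0$, then $\delta_T/\beta(T)\le\delta_S/\beta(S)$.
\item We have $\delta_S\le\beta(S)\,\delta_{[r]}$. The constant is optimal for every $S$ containing $r$.
\item We have $\delta_S=0$ if and only if $W_i(A)=W_i(B)$ for all $i\in S$.
\end{enumerate}
\end{thm}

The flag inequality $\delta_S\ge0$ of \cite{LM} is the case $k=0$ of (1). For equal ranks, $\delta_{[r]}$ is the loss in the absolute value of the M\"obius number, so (2) says that this one loss controls all the others. It is natural to hope that (1) holds for all $T\subseteq S$, but this is false (Example~\ref{ex:false}). For a single matroid it is true, as the next theorem shows.

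The \emph{weak order} on $\Sym_{r+1}$ is generated by the moves that exchange two adjacent entries forming an ascent. Following \cite{NS}, $S$ \emph{dominates} $T$ if there is an injection $D(T)\to D(S)$ that moves each permutation weakly up in this order.

\begin{thm}\label{thm:dom}
Let $T\subseteq S\subseteq[r]$.
\begin{enumerate}
\item Every matroid $M$ of rank $r+1$ satisfies $h_T(M)/\beta(T)\le h_S(M)/\beta(S)$.
\item Every upper set $U$ of the weak order satisfies
\[
|U\cap D(T)|/\beta(T)\le|U\cap D(S)|/\beta(S).
\]
\item $S$ dominates $T$ if and only if $\beta(T)\le\beta(S)$.
\end{enumerate}
\end{thm}

Part (1) is an equality for Boolean matroids, and its case $T=\emptyset$ is due to Billera, Ehrenborg and Readdy \cite{BER}. Nyman and Swartz showed that dominance forces $T\subseteq S$, so (3) describes dominance completely. They conjectured \cite[Section 5]{NS} that $T^*=\{i\in[r]: r+1-i\notin T\}$ dominates $T$ whenever $T\subseteq T^*$, and checked this for $r\le8$. Since $\beta(T^*)=\beta(T)$, the conjecture follows from (3).

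Elias, Miyata, Proudfoot and Vecchi \cite{EMPV} proved that Chow polynomials are monotone under rank-preserving weak maps, and conjectured the same for Kazhdan--Lusztig polynomials. In Section~\ref{sec:KL} we prove this for the linear coefficient. We do not settle the higher coefficients.

The proofs use the module formed by the top homology groups of all rank selections of a poset. For a matroid, this is the dual of the quotient of the Stanley--Reisner ring used in \cite{LM}. We first show that every quotient of the module of a Boolean lattice satisfies the inequalities of Theorem~\ref{thm:dom}(1). This is done by passing to leading terms and applying a correlation inequality for random permutations. We then split the loss under a weak map into terms built from such quotients. No hard Lefschetz theorem is needed.

\section{Matroid Preliminaries}

We follow \cite{Ox} for matroid terminology. The two matroids in a weak map share a ground set $E$ and have positive rank. Let $\II(M)$ be the poset of nonempty independent sets of $M$, and let $\FF(M)$ be the poset of flats other than $\cl_M(\emptyset)$ and $E$. Both are ranked by $\rk_M$.

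If $A\to B$ is a weak map and $\rk B=r+1$, then the truncation of $A$ to rank $r+1$ also has a weak map to $B$. It has the same flats as $A$ in ranks at most $r$.

\begin{definition}
For a weak map $A\to B$, let $Q(A,B)=\{\cl_A(I): I\in\II(B)\}$, ordered by inclusion and ranked by $\rk_A$. For a flat $G$ of $B$, let $Q_G=\{F\in Q(A,B):F\subseteq G\}$. If the ranks of $A$ and $B$ agree, put $A'=Q(A,B)\setminus\{E\}$.
\end{definition}

The poset $A'$ is the proper part of the auxiliary pseudo-matroid of \cite{LM}. Let $I\in\II(B)$ and $F=\cl_A(I)$. Then $|I|\le\rk_BF\le\rk_AF=|I|$, so $\cl_B(F)=\cl_B(I)$. It follows that $Q_G=Q(A|G,B|G)$, and that $\cl_B:A'\to\FF(B)$ is a surjection preserving order and rank.

\section{Flag Vectors and Cycles}

Let $P$ be a finite poset ranked by positive integers. Subposets keep the rank function of $P$. For a set $S$ of ranks, $P_S$ is the subposet of elements with rank in $S$, and $f_S(P)$ is the number of chains whose set of ranks is $S$. Put
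\[
h_S(P)=\sum_{U\subseteq S}(-1)^{|S\setminus U|}f_U(P),\qquad h(P;t)=\sum_Sh_S(P)\,t^{|S|}.
\]
We write $h_S(M)$ for $h_S(\FF(M))$. The coefficients of $h(\FF(M);t)$ are the numbers $h_i(M)$.

\begin{definition}
For $F\in P$, let $\partial_F$ be the linear operator on rational combinations of chains that deletes $F$ from a chain containing it and kills all other chains. Let $H_S(P)$ be the space of combinations $z$ of chains with rank set $S$ such that $\sum_{\rk F=i}\partial_Fz=0$ for all $i\in S$. Put $H(P)=\bigoplus_SH_S(P)$ and $H(M)=H(\FF(M))$.
\end{definition}

The operators $\partial_F$ commute and make $H(P)$ a graded module. All submodules below are graded. A map of posets preserving order and rank induces linear maps on each $H_S$.

The space $H_S(P)$ is the reduced homology of the order complex of $P_S$ in degree $|S|-1$. If $P_S$ has no other reduced homology, then $\dim H_S(P)=h_S(P)$. This is the case when $P$ is Cohen--Macaulay, since rank selection preserves that property. The posets $\II(M)$ and $\FF(M)$ are Cohen--Macaulay, as are their subposets $P_{<F}$ and $P_{>F}$; see \cite{B1,B2}.

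\begin{lem}\label{lem:exact}
Let $i\notin T$ and $S=T\cup\{i\}$. For $F\in P$ of rank $i$, let
\[
V_F=H_{T\cap[i-1]}(P_{<F})\otimes H_{T\setminus[i]}(P_{>F})\subseteq H_T(P).
\]
Then $z\mapsto(\partial_Fz)_F$ identifies $H_S(P)$ with the kernel of the sum map $\bigoplus_FV_F\to H_T(P)$. If $P$ is $\II(M)$ or $\FF(M)$, the sum map is onto.
\end{lem}

\begin{proof}
The conditions on $z$ at the ranks in $T$ say that $\partial_Fz\in V_F$ for all $F$. The condition at rank $i$ says that these elements sum to zero. For the last claim, inclusion--exclusion gives $\sum_F\dim V_F=h_S(P)+h_T(P)$.
\end{proof}

We now describe the Boolean case. Let $\BB(I)$ be the poset of nonempty proper subsets of $I$, and let $\BB_n=\BB([n])$. Let $D_n(T)$ and $\beta_n(T)$ denote the descent class in $\Sym_n$ and its size, so that $h_T(\BB_n)=\beta_n(T)$. For $w\in\Sym_n$, let $C_T(w)$ be the chain of sets $\{w_1,\dots,w_t\}$ with $t\in T$. Put
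\[
z_T(w)=\sum_{\sigma}\sgn(\sigma)\,C_T(w\sigma),\qquad z(w)=z_{[n-1]}(w),
\]
where $\sigma$ runs over the group generated by the transpositions $(t\ \,t+1)$ with $t\in T$. Pairing $\sigma$ with $\sigma\circ(t\ \,t+1)$ shows that $z_T(w)\in H_T(\BB_n)$. These cycles are standard; compare \cite{B2,LM} and the ribbon bases of \cite{HS}.

Order subsets $X\subseteq[n]$ by $\sum_{x\in X}2^x$. Order chains with a given rank set lexicographically, starting from their smallest members. The \emph{leading chain} of a nonzero combination is the largest chain occurring in it.

\begin{lem}\label{lem:basis}
If $w$ has a descent at every $t\in T$, then $z_T(w)$ has leading chain $C_T(w)$. The cycles $z_T(w)$ with $w\in D_n(T)$ form a basis of $H_T(\BB_n)$, and their leading chains are distinct. The module $H(\BB_n)$ is generated by any $z(w)$.
\end{lem}

\begin{proof}
Each $\sigma$ permutes entries within decreasing runs of $w$, so it cannot increase any initial set. A permutation $w\in D_n(T)$ is recovered from $C_T(w)$ by sorting the successive differences of the chain. Hence we have $\beta_n(T)$ independent cycles. Finally, $z_T(w)$ is obtained from $z(w)$ by applying $\partial_X$ for the initial sets $X$ of $w$ with size in $[n-1]\setminus T$, and $z(w)$ depends on $w$ only up to sign.
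\end{proof}

\section{Quotients of the Boolean Module}

The goal of this section is the following theorem and its consequences.

\begin{thm}\label{thm:sub}
If $Y$ is a submodule of $H(\BB_n)$ and $T\subseteq S\subseteq[n-1]$, then
\[
\dim Y_S/\beta_n(S)\le\dim Y_T/\beta_n(T).
\]
\end{thm}

We begin with a coupling. For a real sequence $x$, let $\inv(x)$ be the set of pairs $p<q$ with $x_p>x_q$.

\begin{lem}\label{lem:couple}
Let $x$ be a uniformly random point of $(0,1)^m$ with a prescribed descent set $R$. Then $x$ can be written as a function of $x_m$ and a random vector $\xi$ independent of $x_m$, in such a way that for fixed $\xi$ the set $\inv(x)$ weakly shrinks as $x_m$ increases.
\end{lem}

\begin{proof}
Put $g_1=1$. Put $g_{p+1}(s)=\int_0^sg_p$ if $p\notin R$, and $g_{p+1}(s)=\int_s^1g_p$ if $p\in R$. These functions are positive on $(0,1)$. They are log-concave by Pr\'ekopa's theorem that marginals of log-concave functions are log-concave \cite{Pr}.

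Given $x_{p+1},\dots,x_m$, the coordinate $x_p$ has density proportional to $g_p$ on $(0,x_{p+1})$ if $p\notin R$, and on $(x_{p+1},1)$ if $p\in R$. We may therefore take independent uniform $\xi_1,\dots,\xi_{m-1}\in(0,1)$ and define $x_{m-1},\dots,x_1$ in turn by
\[
g_{p+1}(x_p)=\xi_p\,g_{p+1}(x_{p+1}).
\]
With $\ell=\log g_{p+1}$, we have $dx_p/dx_{p+1}=\ell'(x_{p+1})/\ell'(x_p)$. The function $\ell$ is concave and strictly monotone, and $\ell(x_p)<\ell(x_{p+1})$. So this derivative lies in $(0,1]$. Thus $x_q-x_p$ is a nondecreasing function of $x_m$ for all $p<q$.
\end{proof}

Applying the lemma to the sequence $(1-x_m,\dots,1-x_1)$ gives a second representation, in which $\inv(x)$ weakly grows as $x_1$ increases.

\begin{proposition}\label{prop:stable}
Let $i\notin T$ and $S=T\cup\{i\}$, and let $V_X\subseteq H_T(\BB_n)$ for $|X|=i$ be as in Lemma~\ref{lem:exact}. Every subspace $V\subseteq H_T(\BB_n)$ satisfies
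\[
\sum_{|X|=i}\dim(V\cap V_X)\le\rho\dim V,\qquad\text{where }\rho=\frac{\beta_n(S)+\beta_n(T)}{\beta_n(T)}.
\]
\end{proposition}

\begin{proof}
We first use the usual argument for maximal destabilizing subspaces. The function $\varphi(V)=\sum_X\dim(V\cap V_X)-\rho\dim V$ satisfies
\[
\varphi(V+V')+\varphi(V\cap V')\ge\varphi(V)+\varphi(V').
\]
So a sum of maximizers is a maximizer, and the largest maximizer is $\Sym_n$-invariant. We may therefore assume that $V$ is invariant.

Let $T_1=T\cap[i-1]$, $T_2=\{t-i:t\in T,\ t>i\}$ and $\Omega=D_i(T_1)\times D_{n-i}(T_2)$. For $(u,v)\in\Omega$, let $uv\in\Sym_n$ be $u$ followed by $v$ with $i$ added to each entry of $v$. By Lemma~\ref{lem:basis}, the cycles $z_T(uv)$ form a basis of $V_{[i]}$ with distinct leading chains $C_T(uv)$. Let $\UU$ be the set of $(u,v)\in\Omega$ such that $C_T(uv)$ is the leading chain of an element of $V\cap V_{[i]}$. Then $|\UU|=\dim(V\cap V_X)$ for every $X$.

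We claim that $\UU$ is closed under enlarging $\inv(u)$ and $\inv(v)$ within $\Omega$. Any such enlargement is a sequence of steps, each exchanging two values $j,j+1$ in $u$ or in $v$, with $j$ to the left of $j+1$. The intermediate pairs lie in $\Omega$, because their inversion sets lie between those of the two ends. Consider one step, given by a transposition $s=(j\ \,j+1)$ of the values of $uv$. It preserves $V\cap V_{[i]}$. So it suffices to show that $C'<C=C_T(uv)$ implies $sC'<sC$.

Let $X'<X$ be the first members at which $C'$ and $C$ differ. Suppose that $X$ and $X'$ differ above $j+1$, or agree on $\{j,j+1\}$. Then $s$ does not affect their comparison. Otherwise, since $X$ cannot contain $j+1$ without $j$, we have $X'\cap\{j,j+1\}\subsetneq X\cap\{j,j+1\}$, and again $sX'<sX$. This proves the claim.

Next, let $w\in D_n(T)$, and suppose that $w_1\dots w_i$ and $w_{i+1}\dots w_n$ have the relative orders of a pair $(u,v)\in\UU$. Then $w=\pi\circ uv$ for a permutation $\pi$ that is increasing on $[i]$ and on its complement. This $\pi$ preserves the order of the chains comparable with $[i]$. Hence $C_T(w)$ is the leading chain of an element of $V$. So $\dim V$ is at least the number of such $w$.

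To count them, choose $x\in(0,1)^n$ uniformly subject to having descent set $T$ or $S$. Its relative order $w$ is uniform on $D_n(T)\cup D_n(S)$. The two parts $(x_1,\dots,x_i)$ and $(x_{i+1},\dots,x_n)$ are independent, and their relative orders $(u,v)$ are uniform on $\Omega$. Represent the first part by $(x_i,\xi)$ and the second by $(x_{i+1},\xi')$, using Lemma~\ref{lem:couple} and its reflection. Ties have probability zero.

For fixed $\xi,\xi'$, the indicators of the events $(u,v)\in\UU$ and $x_i<x_{i+1}$ are both nonincreasing in $x_i$ and nondecreasing in $x_{i+1}$. By Harris's inequality for monotone functions of independent variables \cite{Ha}, the two events are nonnegatively correlated. The second event means $w\in D_n(T)$, and it does not involve $\xi,\xi'$. Averaging over $\xi,\xi'$ gives
\[
\dim V\ge\beta_n(T)\,|\UU|/|\Omega|.
\]
Since $\binom ni|\Omega|=\beta_n(S)+\beta_n(T)$, this is the required inequality.
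\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sub}]
We may assume that $S=T\cup\{i\}$ with $i\notin T$. Put $V=\sum_X(Y_T\cap V_X)$. By Lemma~\ref{lem:exact}, $Y_S$ embeds in the kernel of the surjection $\bigoplus_X(V\cap V_X)\to V$. Hence $\dim Y_S\le(\rho-1)\dim V\le(\rho-1)\dim Y_T$.
\end{proof}

\begin{definition}
Let $N=\bigoplus_{T\subseteq[n-1]}N_T$ be a finite-dimensional graded module over commuting operators $\partial_F$. A \emph{Boolean piece} of $N$ is the image of a degree-preserving linear map $\iota:H(\BB_n)\to N$ with the following property. There is an injection $X\mapsto F_X$ such that $\iota\partial_X=\partial_{F_X}\iota$ for all $X\in\BB_n$, and all other $\partial_F$ vanish on the image. We say that $N$ is \emph{$n$-Boolean} if it is a sum of Boolean pieces.
\end{definition}

A quotient of an $n$-Boolean module is $n$-Boolean.

\begin{definition}
Let $\KK_d$ be the cone of polynomials $\sum c_it^i$ with nonnegative coefficients such that $c_i\le c_j$ whenever $i\le j\le d-i$.
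\end{definition}

The cone $\KK_d$ is generated by the polynomials $t^a+t^{a+1}+\dots+t^b$ with $a\le b$ and $a+b\ge d$. To see this, split each set $\{i:c_i\ge\lambda\}$ with $\lambda>0$ into maximal intervals. A product of two such generators is symmetric and unimodal, and the centers add. Therefore
\begin{equation}\label{eq:cone}
\KK_{d+1}\subseteq\KK_d,\qquad \KK_d\cdot\KK_e\subseteq\KK_{d+e},\qquad t\in\KK_2.
\end{equation}

\begin{cor}\label{cor:boolean}
Let $N$ be $n$-Boolean.
\begin{enumerate}
\item If $T\subseteq S$, then $\dim N_T/\beta_n(T)\le\dim N_S/\beta_n(S)$.
\item The polynomial $\sum_S\dim N_S\,t^{|S|}$ lies in $\KK_{n-1}$.
\end{enumerate}
\end{cor}

\begin{proof}
(1) Adding Boolean pieces one at a time gives a filtration of $N$. Each subquotient has the form $H(\BB_n)/Y$ for a submodule $Y$, so Theorem~\ref{thm:sub} applies.

(2) Encode $S\subseteq[n-1]$ as the word $m_S$ with $\mathbf b$ in the positions of $S$ and $\mathbf a$ elsewhere. By the nonnegativity of the $\mathbf{cd}$-index of a Boolean lattice \cite{Pu}, $\sum_S\beta_n(S)m_S$ is a nonnegative combination of words in $\mathbf c=\mathbf a+\mathbf b$ and $\mathbf d=\mathbf{ab}+\mathbf{ba}$. Expand each $\mathbf d$. This writes $\beta_n$ as a nonnegative combination of indicator functions of intervals $[S_0,S_1]$ with $|S_0|+|S_1|=n-1$.

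By (1), the function $\psi(S)=\dim N_S/\beta_n(S)$ is nonnegative and nondecreasing. So its average over a level of $[S_0,S_1]$ is nondecreasing in the level. The sizes of the levels are symmetric and unimodal about $(n-1)/2$. Hence $\sum_{S\in[S_0,S_1]}\psi(S)t^{|S|}\in\KK_{n-1}$, and we sum over the intervals.
\end{proof}

\section{Weak Maps and Cycle Modules}

We first show that the posets $Q(A,B)$ have the homology of Cohen--Macaulay posets. The proof is the carrier argument behind Quillen's fiber lemma; compare \cite{BWW}.

\begin{lem}\label{lem:lift}
Let $A\to B$ be a weak map, $k=\rk B$ and $Q=Q(A,B)$. For $S\subseteq[k]$, we have $\dim H_S(Q)=h_S(Q)$, and the map $H_S(\II(B))\to H_S(Q)$ induced by $\cl_A$ is onto.
\end{lem}

\begin{proof}
We build a map $s$ from the augmented simplicial chain complex of $Q_S$ to that of $\II(B)_S$, by induction on dimension. For $\tau=(F_0<\dots<F_j)$, the chain $s(\tau)$ will be supported on $\II(B|F_j)_S$. This poset is Cohen--Macaulay of dimension $|S\cap[\rk F_j]|-1\ge j$. So the $(j-1)$-cycle $s(\partial\tau)$ is a boundary in it, and we let $s(\tau)$ be a chain that it bounds.

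Both $\cl_A\circ s$ and the identity carry $\tau$ into the cone $(Q_S)_{\le F_j}$. By the acyclic carrier theorem they are homotopic. Thus $\cl_A$ is onto on all reduced homology groups, and those of $\II(B)_S$ vanish outside degree $|S|-1$.
\end{proof}

Apply Lemma~\ref{lem:exact} to $\II(B)$ at rank $k$. It shows that for $S\subseteq[k-1]$, the space $H_S(Q)$ is the sum of the images of $H_S(\BB(I))$ over the bases $I$ of $B$. Taking $A=B=M$, we see that $H(M)$ is $(\rk M)$-Boolean.

\begin{lem}\label{lem:top}
With the notation of Lemma~\ref{lem:lift}, the polynomial
\[
y(Q)=\sum_{S\subseteq[k],\ k\in S}h_S(Q)\,t^{|S|}
\]
lies in $\KK_k$.
\end{lem}

\begin{proof}
The term $S=[k]$ is a nonnegative multiple of $t^k$. Group the other terms by $j=\max([k]\setminus S)$, so that $1\le j\le k-1$. Put $R=\{j+1,\dots,k\}$ and
\[
N=\bigoplus_{T\subseteq[j-1]}H_{T\cup R}(Q),
\]
regarded as a module over the $\partial_F$ with $\rk F<j$. By Lemma~\ref{lem:lift}, and Lemma~\ref{lem:exact} for $\II(B)$ at rank $j$, it is the sum of the images of the maps
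\[
H(\BB(I))\to N,\qquad z\mapsto\cl_A(z\otimes\eta).
\]
Here $I\in\II(B)$ has size $j$, and $\eta\in H_R(\II(B)_{>I})$. So $N$ is $j$-Boolean. By Corollary~\ref{cor:boolean} and \eqref{eq:cone}, the terms in this group sum to an element of $t^{k-j}\KK_{j-1}\subseteq\KK_{2k-j-1}\subseteq\KK_k$.
\end{proof}

Next we give a formula for the loss. Its second term is a rank-selected instance of the fiber formula of Bj\"orner, Wachs and Welker \cite{BWW}, for which we give a counting proof.

\begin{proposition}\label{prop:formula}
Let $A\to B$ be a weak map of matroids of rank $r+1$. For $S\subseteq[r]$,
\[
\delta_S=\dim\bigl(H(A)/H(A')\bigr)_S+\sum_{k\in S}\ \sum_{\substack{G\in\FF(B)\\ \rk G=k}}h_{S\cap[k]}(Q_G)\,h_{S\setminus[k]}(\FF(B)_{>G}).
\]
All terms are nonnegative.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:lift}, all terms are nonnegative and the first is $h_S(A)-h_S(A')$. For $0\le k\le r$, let $f^k_U$ count the chains under inclusion with rank set $U$ whose members of rank at most $k$ are taken from $A'$, and whose other members are taken from $\FF(B)$. Then $f^r_U=f_U(A')$ and $f^0_U=f_U(\FF(B))$.

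If $k\notin U$, then $f^k_U=f^{k-1}_U$. If $k\in U$, sort the chains by the $B$-closure $G$ of their member of rank $k$. This gives
\[
f^k_U-f^{k-1}_U=\sum_{\rk G=k}\bigl(f_{U\cap[k]}(Q_G)-f_{U\cap[k-1]}(Q_G)\bigr)\,f_{U\setminus[k]}(\FF(B)_{>G}).
\]
Multiply by $(-1)^{|S\setminus U|}$ and sum over $U\subseteq S$ and over $k$.
\end{proof}

For the upper bound and the equality case we need a presentation of $H(M)$. Let $\rk M=r+1$, and put
\[
Z(M)=\bigoplus_{I\text{ a basis of }M}H(\BB(I)).
\]
For $G\in\FF(M)$, let $\partial_G$ act on the summand $I$ as $\partial_{I\cap G}$ if $I\cap G$ spans $G$, and as zero otherwise. Closure induces a surjection of modules $Z(M)\to H(M)$, whose kernel we call $\Rel(M)$.

A spanning set $J=\{x_0,\dots,x_{r+1}\}$ of size $r+2$ contains a unique circuit $C$. If $|C|\ge2$, define
\[
\kappa_J=\sum_{x_j\in C}(-1)^j\,z(x_0\dots\widehat{x_j}\dots x_{r+1})\in Z(M)_{[r]}.
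\]
Up to sign, it does not depend on the ordering of $J$. In degree $[r]$, the next result is the Orlik--Solomon presentation of the homology of a geometric lattice; see \cite{B2}.

\begin{proposition}\label{prop:rel}
The module $\Rel(M)$ is generated by the elements $\kappa_J$.
\end{proposition}

\begin{proof}
A term of $\kappa_J$ consists of an element $x\in C$ and an ordering of $J\setminus x$. Exchanging $x$ with the last element of $C\setminus x$ in that ordering preserves the chain of flats and reverses the sign. So $\kappa_J\in\Rel(M)$.

To treat degree $[r]$, delete the loops and order the ground set. If a basis $I$ contains a broken circuit $C\setminus\min C$, then $\kappa_{I\cup\min C}$ expresses the cycle of $I$ through those of lexicographically smaller bases. There are $h_{[r]}(M)$ bases with no broken circuit \cite{B2}. Hence the $\kappa_J$ span $\Rel(M)_{[r]}$.

For the other degrees we use induction on the rank. Let $T\subsetneq[r]$ and choose $i\in[r]\setminus T$. The sum of the exact sequences of Lemma~\ref{lem:exact} for the posets $\BB(I)$ maps termwise onto the exact sequence for $\FF(M)$. Its middle term is the degree $T$ part of $\bigoplus_{\rk G=i}Z(M|G)\otimes Z(M/G)$. By the snake lemma, $\Rel(M)_T$ is spanned by the images of the degree $T$ parts of
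\[
\Rel(M|G)\otimes Z(M/G)\qquad\text{and}\qquad Z(M|G)\otimes\Rel(M/G).
\]
By induction and Lemma~\ref{lem:basis}, these modules are generated by elements $\kappa_{J_1}\otimes z(I_2)$ and $z(I_1)\otimes\kappa_{J_2}$, where $I_1$ and $I_2$ are ordered bases of $M|G$ and $M/G$.

The first element maps to $\pm\partial_G\kappa_{J_1\cup I_2}$. The second maps to $\pm\partial_G\kappa_{I_1\cup J_2}$. Indeed, the circuit of $I_1\cup J_2$ meets $J_2$ in the circuit of $J_2$ in $M/G$, and $\partial_G$ kills the terms that omit an element of $I_1$.
\end{proof}

Let $A\to B$ be a weak map of matroids of rank $r+1$. By Lemma~\ref{lem:lift}, we have surjections $Z(B)\to H(A')\to H(B)$. They commute with $\partial_G$ for $G\in\FF(B)$, where $\partial_G$ acts on $H(A')$ as the sum of the $\partial_F$ with $\cl_B(F)=G$. We conclude the following.

\begin{cor}\label{cor:kernel}
The kernel $K$ of $H(A')\to H(B)$ is generated under the operators $\partial_G$ by the images of the elements $\kappa_J$ of $Z(B)$.
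\end{cor}

\section{Proof of the Main Theorems}

We begin with the result for a single matroid.

\begin{proof}[Proof of Theorem~\ref{thm:dom}]
(1) The module $H(M)$ is $(r+1)$-Boolean, so Corollary~\ref{cor:boolean} applies.

(2) Let $Y\subseteq H(\BB_{r+1})$ consist of the cycles supported on chains $C_R(w)$ with $R\subseteq[r]$ and $w\notin U$. This is a submodule. If $w\in D(R)\setminus U$, then the permutations $w\sigma$ occurring in $z_R(w)$ lie below $w$, so $z_R(w)\in Y$.

Conversely, the leading chain of a nonzero element of $Y_R$ is $C_R(w)$ for some $w\in D(R)$. It also equals $C_R(w')$ for some $w'\notin U$. We obtain $w$ from $w'$ by sorting consecutive blocks, so $w\le w'$ and $w\notin U$. Thus $\dim Y_R=|D(R)\setminus U|$, and Theorem~\ref{thm:sub} gives (2).

(3) The condition is clearly necessary. Suppose that $\beta(T)\le\beta(S)$. Apply (2) to the upper set generated by a subset of $D(T)$. This gives the hypothesis of Hall's marriage theorem, and hence the injection.
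\end{proof}

The following example is used for both sharpness claims.

\begin{example}\label{ex:relax}
Let $A=U_{r+1,r+2}$ and $B=U_{r,r+1}\oplus U_{1,1}$, where $r\ge1$. Their flats agree except that one hyperplane of $B$ is replaced in $A$ by its $r+1$ subsets of size $r$. So $\delta_S=0$ if $r\notin S$, while for $T\subseteq[r-1]$ we have
\[
\delta_{T\cup\{r\}}=(r+1)\beta_r(T)-\beta_{r+1}(T)=\beta_{r+1}(T\cup\{r\}).
\]
Let $e_r(t)=\sum_{w\in\Sym_r}t^{\des w}$ and $\delta(t)=\sum_i\delta_it^i$. The last identity gives $e_{r+1}-\delta+\delta/t=(r+1)e_r$. The Eulerian recurrence $e_{r+1}=(1+rt)e_r+t(1-t)e_r'$ then yields $\delta=t(re_r-te_r')$. That is,
\[
\delta_i=(r+1-i)\,[t^{i-1}]e_r(t).
\]
\end{example}

\begin{proof}[Proof of Theorem~\ref{thm:g}]
We must show that $\sum_i\delta_it^i\in\KK_r$. Suppose first that $\rk A=r+1$. By Proposition~\ref{prop:formula},
\[
\sum_i\delta_it^i=\sum_S\dim\bigl(H(A)/H(A')\bigr)_S\,t^{|S|}+\sum_{G\in\FF(B)}y(Q_G)\,h(\FF(B/G);t).
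\]
The first sum lies in $\KK_r$ by Corollary~\ref{cor:boolean}. If $\rk G=k$, then $y(Q_G)\in\KK_k$ by Lemma~\ref{lem:top}, and $h(\FF(B/G);t)\in\KK_{r-k}$ by Corollary~\ref{cor:boolean}. Their product lies in $\KK_r$ by \eqref{eq:cone}.

In general, let $A_k$ be the truncation of $A$ to rank $k$. Grouping the sets $S\not\subseteq[r]$ by their largest element gives
\[
h(\FF(A);t)=h(\FF(A_{r+1});t)+\sum_{k=r+1}^{\rk A-1}y(Q(A,A_k)).
\]
Each term of the last sum lies in $\KK_k\subseteq\KK_r$. So the result follows from the case $A_{r+1}\to B$.

It remains to exclude the other pairs. Suppose that $i<j\le r$ and $i+j>r$. The coefficients of $e_r$ are positive, symmetric and unimodal, so $[t^{i-1}]e_r\ge[t^{j-1}]e_r$. Hence $\delta_i>\delta_j$ in Example~\ref{ex:relax}.

Suppose that $j<i$. Let $A$ be the projective geometry of rank $r+1$ over $\mathbb F_q$, and obtain $B$ by turning a point $p$ into a loop. Then $\FF(B)\cong\FF(A)\setminus\{p\}$, so for $1\le i\le r$,
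\[
\delta_i=h_{i-1}(A/p)=\sum_{w\in\Sym_r,\ \des w=i-1}q^{|\inv(w)|};
\]
see \cite[Section 3.13]{EC}. The degree in $q$ is the maximum of $\binom r2-\sum_m\binom{\alpha_m}2$ over the compositions $\alpha$ of $r$ with $i$ parts. This is strictly increasing in $i$, and $\delta_0=0$. So $\delta_i>\delta_j$ for large $q$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:flag}]
After truncating $A$, we may assume that $\rk A=r+1$.

(1) It suffices to treat $S=T\cup\{i\}$ with $i$ larger than every element of $T$. We prove the inequality for each term of Proposition~\ref{prop:formula}. For the first term it is Corollary~\ref{cor:boolean}.

Fix $G$ of rank $k$, and write $v_T,v_S$ for its contributions to $\delta_T,\delta_S$. If $k\notin T$, then $v_T=0\le v_S$. Suppose that $k\in T$, so that $T\cap[k]=S\cap[k]$. Let $T'$ and $S'$ be $T\setminus[k]$ and $S\setminus[k]$ shifted down by $k$, and let $\beta'=\beta_{r+1-k}$. Theorem~\ref{thm:dom}(1) for $B/G$ gives
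\[
v_T/\beta'(T')\le v_S/\beta'(S').
\]
The permutations whose first $k$ entries are the $k$ largest values form an upper set $U$. We have $|U\cap D(T)|=\beta_k(T\cap[k-1])\,\beta'(T')$, and likewise for $S$. So Theorem~\ref{thm:dom}(2) gives
\[
\beta'(T')/\beta(T)\le\beta'(S')/\beta(S).
\]
Multiplying the two inequalities proves (1).

(2) Suppose first that $B$ is loopless. For an ordered basis $I$ of $M\in\{A,B\}$, write $z_M(I)$ for the image of $z(I)$ in $H_{[r]}(M)$. Let $N_0$ be the span of the $z_A(I)$ for which $I$ is dependent in $B$. Let $N$ be the submodule of $H(A)$ generated by $N_0$.

Send $z(I)\in Z(A)$ to $z_B(I)$ if $I$ is a basis of $B$, and to zero otherwise. We check that this kills each relation $\kappa_J$ of $A$. If $J$ does not span $B$, every term is sent to zero. If $J$ spans $B$, then its $B$-circuit is contained in its $A$-circuit, and the surviving terms form the relation $\kappa_J$ of $B$. By Proposition~\ref{prop:rel}, we obtain a surjection $H_{[r]}(A)\to H_{[r]}(B)$ that kills $N_0$. So $\dim N_0\le\delta_{[r]}$. Hence $N$ is a sum of at most $\delta_{[r]}$ Boolean pieces, and $\dim N_S\le\beta(S)\delta_{[r]}$.

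Every basis of $A$ is either a basis of $B$ or dependent in $B$, so $H(A)=H(A')+N$. The image in $H(A)$ of a relation $\kappa_J$ of $B$ is the negative of the remaining terms of the relation $\kappa_J$ of $A$. These terms lie in $N_0$. By Corollary~\ref{cor:kernel}, it follows that $K\subseteq H(A')\cap N$. Therefore
\[
h_S(A)\le h_S(A')+\dim N_S-\dim K_S\le h_S(B)+\beta(S)\delta_{[r]}.
\]

Now let $B$ have a set $\Lambda$ of loops. The deletion $A\setminus\Lambda$ has rank $r+1$, and closure embeds $\FF(A\setminus\Lambda)$ in $\FF(A)$. Corollary~\ref{cor:boolean} for $H(A)/H(A\setminus\Lambda)$ gives
\[
h_S(A)-h_S(A\setminus\Lambda)\le\beta(S)\bigl(h_{[r]}(A)-h_{[r]}(A\setminus\Lambda)\bigr).
\]
Adding the inequality for $A\setminus\Lambda\to B\setminus\Lambda$ proves the bound. Example~\ref{ex:relax} has $\delta_{[r]}=1$ and attains it for every $S$ containing $r$.

(3) We have $\delta_S=\dim(H(A)/H(A'))_S+\dim K_S$. Suppose that this is zero, and let $T\subseteq S$. The quotient $H(A)/H(A')$ vanishes in degree $T$ by Corollary~\ref{cor:boolean}. The module $K$ is generated in degree $[r]$ under commuting operators, so $K_T$ lies in the submodule generated by $K_S=0$. Thus $\delta_T=0$. In particular, $W_i(A)-W_i(B)=\delta_{\{i\}}=0$ for $i\in S$.

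Conversely, suppose that $W_i(A)=W_i(B)$ for all $i\in S$. Then every flat of $A$ with rank in $S$ lies in $A'$, and $\cl_B$ is injective on these flats. Hence
\[
\sum_{T\subseteq S}\delta_T=f_S(\FF(A))-f_S(\FF(B))\le0.
\]
Every $\delta_T$ is nonnegative, so $\delta_S=0$.
\end{proof}

Theorem~\ref{thm:flag}(1) does not extend to all pairs $T\subseteq S$.

\begin{example}\label{ex:false}
Let $A=U_{4,5}$ and $B=U_{2,3}\oplus U_{2,2}$, so that $r=3$. Both have five points. They have $10$ and $8$ lines, and $20$ and $17$ point--line incidences, respectively. Thus $\delta_{\{2\}}=2$ and $\delta_{\{1,2\}}=1$. Since $\beta(\{2\})=5$ and $\beta(\{1,2\})=3$, the normalized loss drops from $2/5$ to $1/3$.
\end{example}

\section{The Linear Kazhdan--Lusztig Coefficient}\label{sec:KL}

We close with one further comparison of flag losses. The linear coefficient of the Kazhdan--Lusztig polynomial of a loopless matroid of rank $r+1$ is $W_r-W_1$ \cite{EPW}. So the case $j=r$ below proves the conjecture of \cite{EMPV} for that coefficient.

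\begin{thm}
Let $A\to B$ be a weak map of loopless matroids of rank $r+1$. Then $\delta_{\{1\}}\le\delta_{\{j\}}$ for $1\le j\le r$.
\end{thm}

\begin{proof}
Elements parallel in $A$ are parallel in $B$, so we may assume that $A$ is simple. Let $j\ge2$. Let $X$ be the space of $x\in\mathbb R^E$ whose sum over each parallel class of $B$ is zero. Then $\dim X=\delta_{\{1\}}$. Write $x(F)=\sum_{e\in F}x_e$, let $D_x$ be the directional derivative, and let $p_F$ be the basis generating polynomial of $B|F$.

For a flat $F$ of $A$ of rank $j$, put $\lambda_F(x)=(D_xp_F)(\mathbf 1)$ if $F\in A'$, and $\lambda_F(x)=x(F)$ otherwise. For a flat $G$ of $B$ of rank $j$, we have
\begin{equation}\label{eq:split}
p_G=\sum_{F\in A',\ \cl_B(F)=G}p_F.
\end{equation}
Also $D_xp_G=0$, because $p_G$ depends only on the sums over parallel classes. So $\lambda=(\lambda_F)_F$ maps $X$ into a space of dimension $W_j(A)-W_j(B)$. We show that $\lambda$ is injective.

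Murai, Nagaoka and Yazawa \cite{MNY} proved that the basis generating polynomial of a simple matroid of rank at least $2$ has Hessian of signature $(+,-,\dots,-)$ at every positive point. Suppose that $\lambda(x)=0$, and let $F\in A'$ have rank $j$. By Euler's identity, $x$ is orthogonal to $\mathbf 1$ under the Hessian of $p_F$ at $\mathbf 1$, and $\mathbf 1$ has positive square. Applying their theorem to the simplification of $B|F$ gives $(D_x^2p_F)(\mathbf 1)\le0$. Equality holds only if $x$ sums to zero on every parallel class of $B|F$. By \eqref{eq:split}, these nonpositive numbers add up to zero, so equality holds for every $F$.

Thus $x(F)=0$ for all flats of $A$ of rank $j$. A flat $F'$ of rank $j-1$ has $d\ge2$ covers, and the sum of $x(F)$ over them is $x(E)+(d-1)x(F')$. Since $x(E)=0$, we get $x(F')=0$. Descending to rank $1$ gives $x=0$.
\end{proof}

\end{document}
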